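\documentclass[reqno]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Finite volume and constant Bergman kernels]{Sublevel sets of finite volume, constant Bergman kernels, and Wiegerinck's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a continuous plurisubharmonic function $\psi$ on $\C^2$ such that, for every $t>0$, the sublevel set $\{\psi<t\}$ is a Runge domain of volume $t$ with smooth real-analytic boundary, on which every square integrable holomorphic function is constant. This answers Wiegerinck's problem in the negative for pseudoconvex domains of finite volume. In $\C^n$, $n\geq 3$, every positive integer is the dimension of the Bergman space of a pseudoconvex domain of finite volume. As an application, for $n\geq 2$ the sublevel sets of pluricomplex Green functions have no uniform decay relative to the volume of the domain, contrary to a conjecture of B{\l}ocki--Zwonek.
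\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a pseudoconvex domain in $\C^n$, and let $\mu$ be the Lebesgue measure. Denote by $A^2(\Omega)$ the space of square integrable holomorphic functions on $\Omega$, and by $K_\Omega$ the Bergman kernel on the diagonal.

The optimal $L^2$ extension theorem (\cite{Blocki,GZopt}) and the log-subharmonicity of fiberwise Bergman kernels (\cite{Ber,BL}) give sharp relations between Bergman kernels and volumes of sublevel sets of plurisubharmonic functions. In \cite{BG}, Bao--Guan proved log-subharmonicity for the kernels attached to arbitrary functionals on the Bergman space of a possibly unbounded sublevel set. They recovered from it the sharp form \cite{BGY} of the volume estimate conjectured by Jonsson--Musta\c{t}\u{a} and proved by Guan--Zhou \cite{GZeff}. The volume enters these arguments through the fact that $1\in A^2(\Omega)$ when $\mu(\Omega)<+\infty$, so that $K_\Omega\geq 1/\mu(\Omega)$. It is natural to ask whether finite volume gives anything more.

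\medskip
\textbf{Question}: Does every pseudoconvex domain of finite volume in $\C^n$ carry a nonconstant square integrable holomorphic function?
\medskip

This is a case of Wiegerinck's problem, which asks whether the Bergman space of a pseudoconvex domain is always either zero or infinite dimensional. Wiegerinck \cite{Wie} proved this dichotomy for $n=1$, and gave non-pseudoconvex counterexamples in $\C^2$. The dichotomy holds for complete Hartogs domains over $\C$ (Jucha \cite{Jucha}) and for balanced domains in $\C^2$ (Pflug--Zwonek \cite{PZ}). The Bergman space is infinite dimensional if $\Omega$ has one strongly pseudoconvex boundary point (Gallagher--Harz--Herbort \cite{GHH}), or if $n=2$ and some Azukawa indicatrix of $\Omega$ has finite volume (B{\l}ocki--Zwonek \cite{BZ2}).

Recently, Y.~Yuan \cite{Yuan} disproved the general dichotomy. He constructed pseudoconvex domains whose Bergman spaces have dimension one in $\C^2$, and any finite positive dimension in $\C^n$ for $n\geq 3$. For finite volume, Bhat--Ganguly--Nandi \cite{BGN} then constructed, for each $p>2$, domains on which the space $A^p$ of $L^p$ holomorphic functions has any given finite positive dimension. Their domains are strongly pseudoconvex, so $A^2$ is infinite dimensional on them. To our knowledge, the Question has remained open.

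In the present article, we show that the answer is negative for every $n\geq 2$. In $\C^2$ the examples are the sublevel sets of a single plurisubharmonic function defined on the whole space.

\subsection{Main results}
\

\begin{Theorem}\label{main}
There exists a continuous plurisubharmonic function $\psi:\C^2\to[0,+\infty)$ with the following properties, where $\Omega_t:=\{\psi<t\}$ and $t>0$ is arbitrary.

(1) On $\{\psi>0\}$, the function $\psi$ is pluriharmonic and has no critical point.

(2) $\Omega_t$ is connected, and $\mu(\Omega_t)=t$.

(3) $A^2(\Omega_t)$ consists of the constant functions. In particular $K_{\Omega_t}\equiv 1/t$.

(4) Every plurisubharmonic function $\varphi\not\equiv-\infty$ on $\Omega_t$ that is bounded above equals $\chi\circ\psi$ for a convex nondecreasing function $\chi:[0,t)\to\R$.
\end{Theorem}

Sublevel sets of a plurisubharmonic function on $\C^2$ are pseudoconvex and Runge. By (1), $\partial\Omega_t$ is a smooth real-analytic Levi-flat hypersurface. Since the volume is finite, (3) gives $A^p(\Omega_t)=\C$ for all $p\in[2,+\infty]$ simultaneously. Also, the Bergman kernel of $\Omega_t$ with respect to any functional $\xi\in A^2(\Omega_t)^*$, defined as in \cite{BG}, is $|\xi\cdot 1|^2/t$.

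In higher dimensions, the dimension of the Bergman space can be prescribed.

\begin{Theorem}\label{higher}
For any $n\geq 3$ and $k\geq 1$, there exists a pseudoconvex domain $\Omega\subset\C^n$ of finite volume such that
\[A^2(\Omega)=\mathrm{span}\{1,z_1,\ldots,z_1^{k-1}\}.\]
\end{Theorem}

We do not settle whether a pseudoconvex domain in $\C^2$, of finite volume or not, can satisfy $2\leq\dim A^2<+\infty$.

Let us describe the proof of Theorem \ref{main} and the origin of its ingredients. It goes back to Cousin \cite{Cousin} that the quotient of $(\C^*)^2$ by a suitable infinite cyclic group has no nonconstant holomorphic function. This quotient is exhausted by domains of finite Haar measure with the same property. The difficulty is to carry these domains into $\C^2$ so that the Haar measure becomes the Lebesgue measure. The invariant holomorphic $2$-form has nonzero periods, whereas $dz_1\wedge dz_2$ is exact, and we may only discard sets that are removable for $L^2$ holomorphic functions.

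We use two transcendental maps. One comes from Serre's identification of $(\C^*)^2$ with an affine bundle over an elliptic curve (see \cite{Har}), which also underlies Picard's solutions of the sixth Painlev\'e equation (see \cite{Maz}). The other sends a $q$-difference equation to its spectral data. It is modeled on Birkhoff's Riemann--Hilbert correspondence \cite{Bir}, as used for $q$-Painlev\'e equations (see \cite{JS,JR}), and its injectivity is a uniqueness statement of Borg--Marchenko type. We prove everything that we need about both maps. A single quadratic growth estimate shows both that the spectral map has constant Jacobian and that the complement of its image is removable.

\subsection{Applications}
\

The first application concerns weighted spaces of entire functions.

\begin{Corollary}\label{weight}
There exists a smooth plurisubharmonic function $\varphi\geq 0$ on $\C^2$ such that, for every $m>0$, the entire functions $f$ with $\int_{\C^2}|f|^2e^{-m\varphi}d\mu<+\infty$ are exactly the constants.
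\end{Corollary}

Let $G_D(\cdot,a)$ be the pluricomplex Green function of a pseudoconvex domain $D\subset\C^n$ with pole $a$, normalized to have the singularity $\log|z-a|$. B{\l}ocki--Zwonek \cite{BZ1} conjectured that
\begin{equation}\label{BZ}
t\longmapsto e^{-2nt}\mu(\{G_D(\cdot,a)<t\})
\end{equation}
is nondecreasing on $(-\infty,0]$, and they proved this for $n=1$ by the isoperimetric inequality. The conjecture would give $\mu(\{G_D(\cdot,a)<t\})\leq e^{2nt}\mu(D)$. For $n\geq 2$, this bound fails even if $e^{2nt}$ is replaced by any number less than one.

\begin{Corollary}\label{Green}
Let $n\geq 2$, $t<0$ and $\varepsilon>0$. There exist a bounded strongly pseudoconvex domain $D\subset\C^n$ with smooth boundary and a point $a\in D$ such that
\[\mu(\{G_D(\cdot,a)<t\})>(1-\varepsilon)\mu(D).\]
\end{Corollary}

\begin{Remark}\label{elementary}
The mere failure of monotonicity in \eqref{BZ} has an elementary example. For $D_R:=\{R^{-1}<|z_1|<R,\ |z_1z_2|<1\}$, $a=(1,0)$ and $t<0$, the ratio $\mu(\{G_{D_R}(\cdot,a)<t\})/\mu(D_R)$ tends to $e^{2t}>e^{4t}$ as $R\to+\infty$.
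\end{Remark}

\section{Preparations}

\subsection{Some known results}
\

We will freely use that locally square integrable holomorphic functions, and plurisubharmonic functions that are bounded above, extend across proper analytic subsets (see \cite{Demaillybook}). We also need the following three lemmas.

\begin{Lemma}[see \cite{AS,Car}]\label{polar}
(1) A closed polar set $A\subset\C$ has one-dimensional Hausdorff measure zero. For any disc $\Delta$, every square integrable holomorphic function on $\Delta\setminus A$ extends holomorphically to $\Delta$.

(2) Let $V\subset\C$ be a domain. Assume that there are compactly supported Lipschitz functions $\chi_j$ on $V$ with $\int_V|\nabla\chi_j|^2\to 0$, such that $\chi_j=1$ on any given compact subset of $V$ for $j$ large. Then $\C\setminus V$ is polar.
\end{Lemma}

\begin{Lemma}[Demailly's approximation theorem, \cite{Dem92}]\label{approx}
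Let $\varphi$ be a plurisubharmonic function on a bounded pseudoconvex domain $V$, and let $\{\sigma_{m,j}\}_j$ be an orthonormal basis of $\{f\in\mathcal{O}(V):\int_V|f|^2e^{-2m\varphi}d\mu<+\infty\}$. Then $\frac{1}{2m}\log\sum_j|\sigma_{m,j}|^2$ converges to $\varphi$ pointwise on $V$ as $m\to+\infty$.
\end{Lemma}

\begin{Lemma}[{\cite[Theorem 9.1]{RR}}]\label{basin}
Let $h$ be an automorphism of $\C^2$ with constant Jacobian. Let $a$ be a fixed point at which the eigenvalues of $dh$ satisfy $|\lambda_1|^2<|\lambda_2|\leq|\lambda_1|<1$. Then there is a biholomorphic map with Jacobian $1$ from $\C^2$ onto the basin of attraction of $a$.
\end{Lemma}

\subsection{Some lemmas about a $q$-difference equation}
\

Fix $q=1/4$ and $c=1/3$. All that matters is that $q,c\in(0,1)$, and that
\[\gamma:=\frac{2\log c}{\log q}\]
is irrational. Let $M:=(\C^*)^2$. For $P=(x,y)\in M$, put
\[P^{-1}:=(x^{-1},y^{-1}),\qquad \rho(P):=\big((\log|x|)^2+(\log|y|)^2\big)^{1/2}.\]
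We give $M$ the flat metric $|dx/x|^2+|dy/y|^2$, whose volume element is the Haar measure $d\nu=|xy|^{-2}d\mu$. The function $\rho$ is proper and $1$-Lipschitz.

Let $e_1,e_2$ be the standard basis of column vectors of $\C^2$, and let
\[T(\lambda;P):=\begin{pmatrix}1&1\\ \lambda x&\lambda x+cy\end{pmatrix},\qquad \det T(\lambda;P)=cy.\]

\begin{Lemma}\label{Jost}
There are holomorphic maps $F:\C\times M\to\C^2$ and $H:(\C^*\cup\{\infty\})\times M\to\C^2$ such that $F(0;P)=e_1$, $H(\infty;P)=e_1-e_2$, and
\begin{equation}\label{step}
\begin{split}
F(\lambda;P)&=T(\lambda;P)F(q\lambda;P^{-1}),\\
\frac{cy}{\lambda x}H(\lambda;P)&=T(\lambda;P)H(q\lambda;P^{-1}).
\end{split}
\end{equation}
They vanish nowhere on $\C^*\times M$. For any compact $L\subset\C^*$ there is a constant $C_L$ such that
\begin{equation}\label{growth}
\big|\log\|F(\lambda;P)\|\big|+\big|\log\|H(\lambda;P)\|\big|\leq C_L(1+\rho(P))^2\quad\text{on }L\times M.
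\end{equation}
\end{Lemma}

\begin{proof}
We apply Lemma \ref{product} in the Appendix twice.

For $F$, take $B=T$ and $v=e_1$. The hypothesis on products holds because
\[\big(T(0;P)T(0;P^{-1})\big)^j=\begin{pmatrix}1&(1+c/y)\frac{1-c^{2j}}{1-c^2}\\0&c^{2j}\end{pmatrix}.\]

For $H$, replace $(\lambda,P)$ by $(\lambda/q,P^{-1})$ in the second equation of \eqref{step}. It becomes $H(\lambda;P)=B(1/\lambda;P)H(\lambda/q;P^{-1})$, where
\[B(z;P):=\begin{pmatrix}1&0\\-1&0\end{pmatrix}+qxz\begin{pmatrix}c/y&-1\\0&1\end{pmatrix}.\]
The first matrix is idempotent and fixes $v=e_1-e_2$, and $\det B=cq^2x^2z^2/y$. Thus Lemma \ref{product} applies in the variable $z=1/\lambda$.
\end{proof}

Put $A(\lambda;P):=T(\lambda;P)T(q\lambda;P^{-1})$. Using \eqref{step} twice and omitting $P$, we get
\begin{equation}\label{twostep}
F(\lambda)=A(\lambda)F(q^2\lambda),\qquad \frac{c^2}{q\lambda^2}H(\lambda)=A(\lambda)H(q^2\lambda).
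\end{equation}
Define
\[\Theta(\lambda;P):=\det\big(F(\lambda;P),H(\lambda;P)\big),\qquad E:=\{\lambda\in\C^*:q/\lambda\in q^{2\Z}\lambda\}.\]
The set $E$ is the union of the $q^{2\Z}$-orbits of $\pm q^{1/2}$ and $\pm q^{3/2}$.

\begin{Lemma}\label{theta}
(1) We have
\[\Theta(\lambda;P)=\lambda x\,\Theta(q\lambda;P^{-1})=q\lambda^2\Theta(q^2\lambda;P)=\Theta(q/\lambda;P).\]

(2) For every $P$, the function $\Theta(\cdot;P)$ has exactly two zeros modulo $q^{2\Z}$, counted with multiplicity. If $\lambda\notin E$ is a zero, then the zero set is $q^{2\Z}\lambda\cup q^{2\Z}(q/\lambda)$, and all zeros are simple.

(3) The set $M^\circ$ of those $P$ for which $\Theta(\cdot;P)$ has no zero in $E$ is the complement of a proper analytic subset of $M$.
\end{Lemma}

\begin{proof}
Taking determinants in \eqref{step} and \eqref{twostep} gives the first two equalities in (1). Hence the Laurent coefficients $d_j(P)$ of $\Theta(\cdot;P)$ satisfy $d_{j+2}=q^{2j+1}d_j$, that is,
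\begin{equation}\label{expansion}
\Theta(\lambda;P)=d_0(P)\theta_0(\lambda)+d_1(P)\theta_1(\lambda),\qquad \theta_i(\lambda):=\sum_{j\in i+2\Z}q^{j(j-1)/2}\lambda^j.
\end{equation}
Replacing $j$ by $-j$ shows that $\theta_i(q/\lambda)=\theta_i(\lambda)$. This proves (1).

Suppose that $\Theta(\cdot;P)\equiv 0$. Then $H=\kappa F$ for a nowhere vanishing holomorphic function $\kappa$ on $\C^*$, and \eqref{twostep} gives $\kappa(q^2\lambda)=c^2\kappa(\lambda)/(q\lambda^2)$. This is impossible, because $\kappa$ has the same winding number on all circles centered at $0$. So $\Theta(\cdot;P)\not\equiv 0$, and the argument principle and (1) give two zeros modulo $q^{2\Z}$. If $\lambda\notin E$ is one of them, then $q/\lambda$ is a different one. This proves (2).

Since $E$ consists of four orbits, $M\setminus M^\circ$ is analytic. For $P=(1,1)$, (1) gives $\Theta(-1;P)=-\Theta(-q;P)=-\Theta(-1;P)$. So $-1\notin E$ is a zero, and $(1,1)\in M^\circ$ by (2).
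\end{proof}

Let $Z:=\{\Theta=0\}\subset\C^*\times M$. On $Z$ we have $H=\kappa F$ for a unique continuous function $\kappa:Z\to\C^*$, which is locally the quotient of a component of $H$ by a component of $F$. By \eqref{step} and \eqref{twostep},
\begin{equation}\label{kappa}
\kappa(q\lambda;P^{-1})=\frac{cy}{\lambda x}\kappa(\lambda;P),\qquad \kappa(q^2\lambda;P)=\frac{c^2}{q\lambda^2}\kappa(\lambda;P).
\end{equation}
Define the \emph{spectral map} $S:Z\to(\C^*)^2$ by
\[S(\lambda,P):=(\lambda,w(\lambda;P)),\qquad w(\lambda;P):=\frac{\kappa(\lambda;P)}{\kappa(q/\lambda;P)}.\]
The first equality of \eqref{kappa}, applied at $(1/\lambda,P^{-1})\in Z$, reads $\kappa(q/\lambda;P)=\frac{c\lambda x}{y}\kappa(1/\lambda;P^{-1})$. Therefore
\begin{equation}\label{symmetry}
w(q\lambda;P^{-1})=c^2w(\lambda;P),\qquad w(q/\lambda;P)=1/w(\lambda;P).
\end{equation}

On the target of $S$, consider the pluriharmonic function
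\[\ell(\lambda,w):=\log|w|-\gamma\log|q^{-1/2}\lambda|.\]
It satisfies $\ell(q\lambda,c^2w)=\ell(\lambda,w)$ and $\ell(q/\lambda,1/w)=-\ell(\lambda,w)$. Thus
\begin{equation}\label{ell}
\ell\circ S(q\lambda,P^{-1})=\ell\circ S(\lambda,P)=-\ell\circ S(q/\lambda,P)\quad\text{on }Z.
\end{equation}

\begin{Lemma}\label{u}
The number $u(P):=|\ell\circ S(\lambda,P)|$ is independent of the choice of the zero $\lambda$ of $\Theta(\cdot;P)$. The function $u$ is continuous on $M$, and $u(P^{-1})=u(P)$. It vanishes on $M\setminus M^\circ$ and at the points with $P=P^{-1}$. Moreover, $u\leq C(1+\rho)^2$ for a constant $C$.
\end{Lemma}

\begin{proof}
By \eqref{ell}, $\ell\circ S(\lambda,P)$ is unchanged under $\lambda\mapsto q^2\lambda$, and changes sign under $\lambda\mapsto q/\lambda$. In particular it vanishes when $\lambda\in E$. Together with Lemma \ref{theta} (2), this shows that $u$ is well defined and vanishes on $M\setminus M^\circ$. The equality $u(P^{-1})=u(P)$ also follows from \eqref{ell}.

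Let $P=P^{-1}\in M^\circ$, and let $\lambda$ be a zero. Then $q\lambda$ is a zero with the same value of $\ell\circ S$. Since $q\lambda\notin q^{2\Z}\lambda$, we have $q\lambda\in q^{2\Z}(q/\lambda)$, so the two values are also opposite. Hence $u(P)=0$.

For every $P$ we can choose the zero $\lambda$ in the compact annulus $q^2\leq|\lambda|\leq 1$. Since $Z$ is closed and $S$ is continuous, $u$ is continuous. Since $|\kappa|=\|H\|/\|F\|$, the upper bound follows from \eqref{growth}.
\end{proof}

\subsection{Some properties of the spectral map}
\

Let $Z^\circ:=\{(\lambda,P)\in Z:\lambda\notin E\}$. By Lemma \ref{theta} (2), $\partial\Theta/\partial\lambda\neq 0$ on $Z^\circ$. Hence $Z^\circ$ is a closed submanifold of the Stein manifold $(\C^*\setminus E)\times M$, the projection $Z^\circ\to M^\circ$ is a surjective local biholomorphism, and $S$ is holomorphic on $Z^\circ$.

\begin{Lemma}\label{injective}
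The map $S$ is injective on $Z^\circ$.
\end{Lemma}

\begin{proof}
Assume that $S(\lambda_0,P)=S(\lambda_0,\tilde P)$ with $\lambda_0\notin E$. We omit $P$ from the notation, and mark the objects belonging to $\tilde P$ with a tilde. By Lemma \ref{theta} (2), $\Theta$ and $\tilde\Theta$ have the same zeros, all simple. On this zero set, $\tilde\kappa/\kappa$ is $q^{2\Z}$-invariant by \eqref{kappa}, and it takes the same value at $\lambda_0$ and $q/\lambda_0$ by assumption. So it is a constant $\beta\neq 0$.

Consider the matrices
\[X:=(F,H),\qquad \tilde X:=(\tilde F,\beta^{-1}\tilde H),\qquad R:=\tilde XX^{-1}=\frac{\tilde X\,\mathrm{adj}(X)}{\Theta}.\]
At a zero of $\Theta$, both $X$ and $\tilde X$ have kernel spanned by $\kappa e_1-e_2$, and this kernel contains the image of $\mathrm{adj}(X)$. Thus $R$ is holomorphic on $\C^*$. By \eqref{twostep},
\begin{equation}\label{gauge}
R(\lambda)A(\lambda)=\tilde A(\lambda)R(q^2\lambda),\qquad RF=\tilde F,\qquad RH=\beta^{-1}\tilde H.
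\end{equation}

Firstly we show that $R$ is a Laurent polynomial. Choose a circle $|\lambda|=r$ on which $\Theta$ has no zero. Since $A$ and $\tilde A^{-1}$ are bounded near $0$, \eqref{gauge} gives $\|R\|\leq C^{j+1}$ on $|\lambda|=rq^{2j}$ for $j\geq 0$. Next,
\[\frac{F}{\Theta}(\lambda)=\frac{A(\lambda)}{q\lambda^2}\cdot\frac{F}{\Theta}(q^2\lambda),\]
and $A(\lambda)/\lambda^2$ is bounded near $\infty$. So $\|F/\Theta\|\leq C^{j+1}$ on $|\lambda|=rq^{-2j}$, and the same holds for $\tilde F/\Theta$. Each entry of $R$ is a linear combination of terms $\tilde F_aH_b/\Theta$ and $\tilde H_aF_b/\Theta$, and $H,\tilde H$ are bounded near $\infty$. After increasing $C$, we get $\|R\|\leq C^{j+1}$ on $|\lambda|=rq^{-2j}$. By Cauchy's estimates,
\[R(\lambda)=\sum_{j=k}^mR_j\lambda^j,\qquad R_k\neq 0,\ R_m\neq 0,\]
for some integers $k\leq m$.

Secondly we show that $k=m=0$. The lowest terms in \eqref{gauge} give $R_kA(0)=q^{2k}\tilde A(0)R_k$. Hence $A(0)$ and $q^{2k}\tilde A(0)$ have a common eigenvalue. Both $A(0)$ and $\tilde A(0)$ have the eigenvalues $1$ and $c^2$, and $\gamma$ is irrational. Thus $k=0$.

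The coefficient of $\lambda^2$ in both $A$ and $\tilde A$ is $qN$, where
\[N:=\begin{pmatrix}0&0\\1&1\end{pmatrix}.\]
The highest terms in \eqref{gauge} give $R_mN=q^{2m}NR_m$. Since $Ne_2=e_2$, we get
\begin{equation}\label{top}
R_me_2=q^{2m}NR_me_2.
\end{equation}
Suppose that $m>0$. The eigenvalues of $N$ are $0$ and $1$, so \eqref{top} gives $R_me_2=0$. Since $RH=\beta^{-1}\tilde H$ is bounded near $\infty$, we also have $R_m(e_1-e_2)=0$. This contradicts $R_m\neq 0$.

Thus $R$ is constant. By \eqref{gauge} and \eqref{top},
\[Re_1=e_1,\qquad R(e_1-e_2)=\beta^{-1}(e_1-e_2),\qquad Re_2\in\C e_2.\]
Hence $\beta=1$, $R$ is the identity, and $A=\tilde A$. The first row of $A(\lambda)$ is $(1+q\lambda/x,\ 1+q\lambda/x+c/y)$, so $P=\tilde P$.
\end{proof}

An injective holomorphic map between manifolds of the same dimension is biholomorphic onto an open set. Therefore $U:=S(Z^\circ)$ is a nonempty Stein open subset of $(\C^*)^2$. Define $\varpi:U\to M^\circ$ by $\varpi(S(\lambda,P)):=P$. It is a local biholomorphism, and
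\begin{equation}\label{varpi}
\varpi(q^2\lambda,c^4w)=\varpi(\lambda,w)=\varpi(q/\lambda,1/w),\qquad u\circ\varpi=|\ell|.
\end{equation}
By Lemma \ref{theta} (2), the two transformations in \eqref{varpi} generate a group that acts transitively on each fiber of $\varpi$, and each fiber has exactly two points with $q^2<|\lambda|\leq 1$. Both transformations preserve $\frac{d\lambda}{\lambda}\wedge\frac{dw}{w}$. So there is a nowhere vanishing holomorphic function $J$ on $M^\circ$ with
\[\frac{d\lambda}{\lambda}\wedge\frac{dw}{w}=\varpi^*\Big(J\,\frac{dx}{x}\wedge\frac{dy}{y}\Big).\]
We also write $\nu$ for the Haar measure in the variables $(\lambda,w)$. A change of variables gives
\begin{equation}\label{volume}
\int_{M^\circ\cap\{u<t\}}|J|^2d\nu=\frac12\,\nu\big(U\cap\{|\ell|<t,\ q^2<|\lambda|\leq 1\}\big)\leq 8\pi^2t\log\frac1q,
\end{equation}
with equality if $(\C^*)^2\setminus U$ has measure zero.

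\begin{Lemma}\label{Jacobian}
The function $J$ is a nonzero constant.
\end{Lemma}

\begin{proof}
Since $u\leq C(1+\rho)^2$, inequality \eqref{volume} gives
\[\int_{M^\circ\cap\{\rho<r\}}|J|^2d\nu\leq C'(1+r)^2,\quad\forall r>0.\]
In particular $J$ extends holomorphically across the analytic set $M\setminus M^\circ$. Write $J=\sum a_{jk}x^jy^k$. The monomials are orthogonal on $\{\rho<r\}$, and $\int_{\{\rho<r\}}|x^jy^k|^2d\nu$ grows exponentially in $r$ unless $j=k=0$. Hence $J=a_{00}$.
\end{proof}

For $\lambda\in\C^*$, put $U_\lambda:=\{w\in\C^*:(\lambda,w)\in U\}$.

\begin{Lemma}\label{slices}
There is a closed discrete set $E'\subset\C^*$ such that $\C\setminus U_\lambda$ is polar for every $\lambda\in\C^*\setminus E'$. In particular $(\C^*)^2\setminus U$ has measure zero.
\end{Lemma}

\begin{proof}
By Lemma \ref{theta} (2), the coefficients in \eqref{expansion} define a holomorphic map $[d_0:d_1]:M\to\mathbb{P}^1$. It is not constant, since otherwise only countably many $U_\lambda$ would be nonempty. By Picard's theorem it omits at most two values. Let $E'$ be the union of $E$ and the zero sets of the functions $a_0\theta_0+a_1\theta_1$, where $[a_0:a_1]$ is an omitted value.

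Fix $\lambda\notin E'$. It is a zero of some nontrivial combination of $\theta_0$ and $\theta_1$, so
\[\Sigma:=\{P\in M:\Theta(\lambda;P)=0\}\]
is nonempty. Since $\{\lambda\}\times\Sigma=S^{-1}(\{\lambda\}\times U_\lambda)$, the set $\Sigma$ is a smooth closed curve in $M$, biholomorphic to $U_\lambda$. We estimate its area $\sigma$ in the flat metric.

For $s=(s_1,s_2)\in\R^2$, let $h(s)$ be the mean of $\log|\Theta(\lambda;\cdot)|$ over the torus $\{\log|x|=s_1,\ \log|y|=s_2\}$. This is a finite convex function, so it is bounded below by an affine function. Together with \eqref{growth}, this gives $|h(s)|\leq C(1+|s|)^2$. Take $\eta\in C_c^\infty(\R^2)$ with $\eta\geq 0$ and $\eta=1$ on the closed unit disc. By the Poincar\'e--Lelong formula, the flat Laplacian of $\log|\Theta(\lambda;\cdot)|$ dominates $2\pi\sigma$. Testing against $\eta(s/r)$, we get for $r\geq 1$
\[2\pi\sigma(\Sigma\cap\{\rho\leq r\})\leq\frac{4\pi^2}{r^2}\int_{\R^2}h(s)(\Delta\eta)(s/r)\,ds\leq Cr^2.\]

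For $r>2$, let $\chi_r$ equal $1$ on $\{\rho\leq r\}$, $2-\log\rho/\log r$ on $\{r\leq\rho\leq r^2\}$,and $0$ elsewhere. Its restriction to $\Sigma$ has compact support, and a dyadic decomposition gives
\[\int_\Sigma|\nabla\chi_r|^2d\sigma\leq\frac{1}{(\log r)^2}\int_{\Sigma\cap\{r\leq\rho\leq r^2\}}\frac{d\sigma}{\rho^2}\leq\frac{C}{\log r}.\]
The Dirichlet integral is conformally invariant, so Lemma \ref{polar} (2) applies to any component of $U_\lambda$. Hence $\C\setminus U_\lambda$ is polar. The last assertion follows from Fubini's theorem.
\end{proof}

\begin{Lemma}\label{removable}
Let $V=\Delta\times\Delta'$ be a relatively compact bidisc in $(\C^*)^2$.

(1) Every $f\in A^2(V\cap U)$ extends holomorphically to $V$.

(2) Every plurisubharmonic function $\varphi\not\equiv-\infty$ on $V\cap U$ that is bounded above has a unique plurisubharmonic extension to $V$.
\end{Lemma}

\begin{proof}
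(1) Let $w_0$ be the center of $\Delta'$. By Fubini's theorem, Lemma \ref{slices} and Lemma \ref{polar} (1), the function $f(\lambda,\cdot)$ extends to $\Delta'$ for almost every $\lambda\in\Delta$. Write the extension as $\sum_{j\geq 0}f_j(\lambda)(w-w_0)^j$.

Let $\lambda_0\in\Delta\setminus E'$. Since $\C\setminus U_{\lambda_0}$ has length zero, some circle in $\Delta'$ centered at $w_0$ lies in $U_{\lambda_0}$. Since $U$ is open, this circle lies in $U_\lambda$ for all $\lambda$ near $\lambda_0$. Cauchy's formula on it shows that $f_j$ agrees almost everywhere with a holomorphic function near $\lambda_0$, and hence on $\Delta\setminus E'$. Moreover,
\[\sum_{j\geq 0}\int_\Delta|f_j|^2d\mu\int_{\Delta'}|w-w_0|^{2j}d\mu=\int_{V\cap U}|f|^2d\mu<+\infty.\]
So each $f_j$ extends across $E'$, and the series converges in $A^2(V)$ to an extension of $f$.

(2) The set $V\cap U$ is bounded and pseudoconvex. It is connected, by (1) applied to locally constant functions. We may assume $\varphi\leq 0$. Let $\varphi_m:=\frac{1}{2m}\log\sum_j|\sigma_{m,j}|^2$ be the approximations of Lemma \ref{approx} on $V\cap U$.

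By (1), a holomorphic function $f$ with $\int_{V\cap U}|f|^2e^{-2m\varphi}d\mu\leq 1$ extends to $V$, and $\int_V|f|^2d\mu\leq 1$. Thus $\varphi_m$ extends to a plurisubharmonic function on $V$, with $\varphi_m\leq\frac{1}{2m}\log K_V$. The upper semicontinuous regularization of $\limsup_m\varphi_m$ is then plurisubharmonic on $V$, and equals $\varphi$ on the open set $V\cap U$. It is unique because $V\setminus U$ has measure zero.
\end{proof}

\subsection{A map from $(\C^*)^2$ to $\C^2$}
\

Let $\wp$ and $\zeta$ be the Weierstrass functions of the lattice $\Lambda:=\Z+i\Z$. The identity $\zeta(iz)=-i\zeta(z)$ and Legendre's relation give
\[\zeta(z+\omega)=\zeta(z)+\pi\bar\omega,\quad\forall\omega\in\Lambda.\]
For $P=(e^{2\pi i\alpha},e^{2\pi i\beta})\in M$ with $\alpha,\beta\in\C$, put
\[z:=\alpha+i\beta,\qquad s:=\alpha-i\beta-\frac{\zeta(z)}{\pi}.\]
Then $z$ modulo $\Lambda$, and $s$ (when $z\notin\Lambda$), depend only on $P$. Solving for $\alpha$ and $\beta$ shows that $P\mapsto(z,s)$ is a biholomorphic map from $M\setminus\{z\in\Lambda\}$ onto $((\C/\Lambda)\setminus\{0\})\times\C$. It takes $P\mapsto P^{-1}$ to $(z,s)\mapsto(-z,-s)$.

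Let $Y\subset M$ be the closed analytic curve $\{2z\in\Lambda\}$. Let $Y'\subset\C^2$ be the union of the three lines on which the first coordinate equals the value of $\wp$ at a nonzero half-period.

\begin{Lemma}\label{Picard}
The map
\[\Pi:M\setminus Y\longrightarrow\C^2\setminus Y',\qquad\Pi(P):=\Big(\wp(z),\frac{s}{\wp'(z)}\Big),\]
is an unramified double covering with fibers $\{P,P^{-1}\}$, and $\Pi^*\mu=\nu/(4\pi^4)$. If $a_j\in\C^2\setminus Y'$ converges to a point of $Y'$, then both points of $\Pi^{-1}(a_j)$ converge to a point $P\in M$ with $P=P^{-1}$.
\end{Lemma}

\begin{proof}
The first assertion holds because $\wp$ is even of degree two and $\wp'$ is odd. The formula for $\Pi^*\mu$ follows from
\[d\wp(z)\wedge d\frac{s}{\wp'(z)}=dz\wedge ds=-2i\,d\alpha\wedge d\beta=\frac{i}{2\pi^2}\frac{dx}{x}\wedge\frac{dy}{y}.\]
Along $\Pi^{-1}(a_j)$, the coordinate $z$ tends to a nonzero half-period $z_0$, and $s/\wp'(z)$ stays bounded. So $(z,s)\to(z_0,0)$, which is fixed by $(z,s)\mapsto(-z,-s)$.
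\end{proof}

\section{Proof of Theorem \ref{main}}

We obtain $\psi$ by transporting the function $u$ of Lemma \ref{u} to $\C^2$.

\begin{proof}[Proof of Theorem \ref{main}]
Since $u(P^{-1})=u(P)$, we can define $\psi_0$ on $\C^2\setminus Y'$ by $\psi_0\circ\Pi=u$. Put $\psi_0:=0$ on $Y'$. By Lemma \ref{u} and the last assertion of Lemma \ref{Picard}, $\psi_0$ is continuous on $\C^2$.

The set $\{\psi_0>0\}$ does not meet $Y'$. Near each of its points, \eqref{varpi} shows that $\psi_0$ is the composition of $\ell$ or $-\ell$ with a local biholomorphism. Hence $\psi_0$ is pluriharmonic without critical points on $\{\psi_0>0\}$. The sub-mean value inequality is trivial at the zeros of the nonnegative function $\psi_0$. Thus $\psi_0$ is plurisubharmonic on $\C^2$.

By Lemma \ref{slices}, equality holds in \eqref{volume}. With Lemmas \ref{Jacobian} and \ref{Picard}, this gives
\[\mu(\{\psi_0<t\})=\frac{\nu(\{u<t\})}{8\pi^4}=bt,\qquad b:=\frac{\log(1/q)}{\pi^2|J|^2}>0.\]
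Define $\psi:=b\psi_0$. Then (1) holds, and $\mu(\Omega_t)=t$. It suffices to prove the remaining statements for the sublevel sets of $\psi_0$. Put
\[W_t:=\{(\lambda,w)\in(\C^*)^2:|\ell(\lambda,w)|<t\}.\]
This is a connected Reinhardt domain.

We prove (3). Let $f\in A^2(\{\psi_0<t\})$. By Lemma \ref{Picard}, $f\circ\Pi$ is square integrable with respect to $\nu$, so it extends across $Y$ to a holomorphic function $\hat f$ on $\{u<t\}$. Let $g:=\hat f\circ\varpi$ on $W_t\cap U$. Then
\begin{equation}\label{periodic}
g(q^2\lambda,c^4w)=g(\lambda,w).
\end{equation}
Since $J$ is constant, $g$ is square integrable with respect to $\nu$ over $\{q^2<|\lambda|\leq 1\}$. By \eqref{periodic}, it is locally square integrable on $W_t$. By Lemma \ref{removable} (1), $g$ extends holomorphically to $W_t$, so it has a Laurent expansion $\sum g_{jk}\lambda^jw^k$. Equality \eqref{periodic} gives
\[(q^{2j}c^{4k}-1)g_{jk}=0,\quad\forall j,k\in\Z.\]
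Since $\gamma$ is irrational, $g$ is constant. The map $\varpi$ sends $W_t\cap U$ onto the dense subset $M^\circ\cap\{u<t\}$ of $\{u<t\}$, so $f$ is constant. Conversely, constants are square integrable because the volume is finite. This proves (3).

The argument did not assume that $\{\psi_0<t\}$ is connected. Applied to the characteristic function of a component, it shows that there is only one component. This completes (2).

Finally we prove (4). Let $\varphi\not\equiv-\infty$ be plurisubharmonic and bounded above on $\{\psi_0<t\}$. Extend $\varphi\circ\Pi$ across $Y$, compose with $\varpi$, and apply Lemma \ref{removable} (2). We get a plurisubharmonic function $\Phi\not\equiv-\infty$ on $W_t$, which is bounded above and invariant under $(\lambda,w)\mapsto(q/\lambda,1/w)$.

For $a=(\lambda,w)\in W_t$, the entire curve
\[\C\ni\tau\longmapsto(e^\tau\lambda,e^{\gamma\tau}w)\]
lies in $\{\ell=\ell(a)\}$, and it is dense in this set since $\gamma$ is irrational. By Liouville's theorem, $\Phi$ is constant on the curve, possibly equal to $-\infty$. Upper semicontinuity gives $\Phi(a')\geq\Phi(a)$ whenever $\ell(a')=\ell(a)$. Exchanging $a$ and $a'$, we see that $\Phi=\chi\circ\ell$ for a function $\chi$ on $(-t,t)$. Restriction to a slice $\{\lambda=\mathrm{const}\}$ shows that $\chi$ is finite and convex. It is also even, and hence nondecreasing on $[0,t)$. The plurisubharmonic functions $\varphi$ and $\chi\circ\psi_0$ agree almost everywhere, so they are equal.
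\end{proof}

\section{Proof of Theorem \ref{higher}}

We take products with punctured hyperelliptic curves. Open embeddings of $X\times\C^m$ in $\C^{m+1}$, for an open Riemann surface $X$ and $m\geq 2$, were constructed by Forstneri\v{c}--Wold \cite{FW}. We need to prescribe the Jacobian, so we use an explicit embedding.

\begin{Lemma}\label{embedding}
Let $m\geq 2$, $k\geq 1$, and $X_k:=\{(a,b)\in\C^2:b^2=a^{2k+1}-1\neq 0\}$. There is an injective holomorphic map $\iota:X_k\times\C^m\to\C^{m+1}$ whose first component is $a$, and whose Jacobian in the local coordinates $(a,z)$ is $1/b$.
\end{Lemma}

\begin{proof}
The automorphism
\[h(z_1,z_2):=\Big(z_2,\ \frac{z_1}{4}+\frac{9z_2-3z_2^3}{8}\Big)\]
is odd and has constant Jacobian. It fixes $\pm(1,1)$, with eigenvalues $\pm 1/2$. The two basins of attraction are disjoint, and each is the negative of the other. Apply Lemma \ref{basin} and take the product with the identity of $\C^{m-2}$. We get an injective holomorphic map $Q:\C^m\to\C^m$ with Jacobian $1$ and $Q(\C^m)\cap(-Q(\C^m))=\emptyset$. Put
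\[\iota(a,b,z):=\big(a,\ b\,Q(b^{-m-1}z_1,z_2,\ldots,z_m)\big).\]
The Jacobian is $b^m\cdot b^{-m-1}=1/b$. If $\iota(a,b,z)=\iota(a',b',z')$, then $a'=a$ and $b'=\pm b$. The disjointness excludes $b'=-b$, and then $z'=z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{higher}]
Let $\Omega'\subset\C^m$, $m\geq 2$, be a pseudoconvex domain of finite volume with $A^2(\Omega')=\C$. Put $\Omega:=\iota(X_k\times\Omega')$. This is a connected Stein open subset of $\C^{m+1}$. By Lemma \ref{embedding}, composition with $\iota$ identifies $A^2(\Omega)$ with the space of holomorphic functions $g$ on $X_k\times\Omega'$ such that
\[\int_{X_k\times\Omega'}\frac{|g|^2}{|b|^2}\,d\mu(a)\,d\mu(z)<+\infty.\]

Such a function $g$ is constant in $z$ for almost every $(a,b)$, and therefore for every $(a,b)$. Write $g=g_0(a)+bg_1(a)$, where $g_0,g_1$ are holomorphic on $\{a^{2k+1}\neq 1\}$. After summing over the two signs of $b$, the condition becomes
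\[\int_\C\Big(\frac{|g_0(a)|^2}{|a^{2k+1}-1|}+|g_1(a)|^2\Big)d\mu(a)<+\infty.\]
This holds if and only if $g_1=0$ and $g_0$ is a polynomial of degree at most $k-1$. Thus $A^2(\Omega)$ is the space of polynomials of degree less than $k$ in the first coordinate. Since it contains $1$, the volume of $\Omega$ is finite.

By Theorem \ref{main}, we can start with $m=2$ and $\Omega'=\Omega_1$. Applying the construction $n-3$ times with $k=1$, and then once with the given $k$, proves the theorem.
\end{proof}

\section{Proofs of Corollary \ref{weight}, Corollary \ref{Green} and Remark \ref{elementary}}

\begin{proof}[Proof of Corollary \ref{weight}]
Let $\chi$ be a smooth, convex, nonconstant function on $[0,+\infty)$ that vanishes on $[0,1]$, and put $\varphi:=\chi\circ\psi$. By Theorem \ref{main} (1) and (2), $\varphi$ is smooth and plurisubharmonic, and
\[\int_{\C^2}e^{-m\varphi}d\mu=\int_0^{+\infty}e^{-m\chi(t)}dt<+\infty.\]
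Since $\varphi=0$ on $\Omega_1$, an entire function with $\int_{\C^2}|f|^2e^{-m\varphi}d\mu<+\infty$ lies in $A^2(\Omega_1)$. By Theorem \ref{main} (3), it is constant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Green}]
Let $\Omega$ be the domain $\Omega_1$ of Theorem \ref{main} if $n=2$, and the domain constructed in the proof of Theorem \ref{higher} for $k=1$ if $n\geq 3$. In both cases $\Omega$ has finite volume and is biholomorphic to $X_1^{n-2}\times\Omega_1$. The curve $X_1$ is a compact Riemann surface with finitely many points removed, so subharmonic functions on it that are bounded above are constant. By Theorem \ref{main} (4), a negative plurisubharmonic function on $\Omega$ is therefore either finite everywhere or identically $-\infty$.

Fix $a\in\Omega$, and exhaust $\Omega$ by an increasing sequence of bounded strongly pseudoconvex domains $D_j\ni a$ with smooth boundary. The functions $G_{D_j}(\cdot,a)$ decrease to a negative plurisubharmonic function on $\Omega$ or to $-\infty$. The limit equals $-\infty$ at $a$, so it is identically $-\infty$. Thus the sets $\{G_{D_j}(\cdot,a)<t\}$ increase to $\Omega$, and
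\[\lim_{j\to+\infty}\frac{\mu(\{G_{D_j}(\cdot,a)<t\})}{\mu(D_j)}=1.\]
Take $D=D_j$ with $j$ large.
\end{proof}

\begin{proof}[Proof of Remark \ref{elementary}]
In the coordinates $(z_1,v):=(z_1,z_1z_2)$, the domain $D_R$ is the product of an annulus and the unit disc, and $d\mu$ becomes $|z_1|^{-2}d\mu(z_1)d\mu(v)$. By the product property of Green functions, $G_{D_R}(\cdot,a)=\max\{g_R(z_1),\log|v|\}$, where $g_R$ is the Green function of the annulus with pole $1$. The maximum principle gives
\[g_R(z_1)=\log|z_1-1|-\tfrac12\log|z_1|-\tfrac12\log R+O(1/R).\]
So $\{g_R<t\}$ contains $\{|\log|z_1||<\log R-C_t\}$, with $C_t$ independent of large $R$. The proportion of the annulus occupied by this set, for the measure $|z_1|^{-2}d\mu(z_1)$, tends to $1$. The disc contributes the factor $e^{2t}$.
\end{proof}

\section{Appendix}

We prove the lemma on infinite products used in Lemma \ref{Jost}. For $P=(x,y)\in M$, put $P_j:=P$ if $j$ is even, and $P_j:=P^{-1}$ if $j$ is odd.

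\begin{Lemma}\label{product}
Let $B(z;P)=B_0(P)+zB_1(P)$, where $B_0,B_1$ are $2\times 2$ matrices of Laurent polynomials in $x,y$, and let $v\in\C^2\setminus\{0\}$. Assume that

(1) $B_0(P)v=v$ for all $P$;

(2) $\|B_0(P_0)\cdots B_0(P_{j-1})\|\leq e^{C(1+\rho(P))}$, with $C$ independent of $j$ and $P$;

(3) $\det B$ is a nonzero multiple of a Laurent monomial in $z,x,y$.

\noindent Then there is a holomorphic map $V:\C\times M\to\C^2$ such that $V(0;P)=v$ and $V(z;P)=B(z;P)V(qz;P^{-1})$. Moreover, for any compact $L\subset\C^*$, the map $V$ has no zero on $L\times M$, and
\[\big|\log\|V(z;P)\|\big|\leq C_L(1+\rho(P))^2\quad\text{on }L\times M.\]
\end{Lemma}

\begin{proof}
Increase $C>0$ so that $m:=e^{C(1+\rho(P))}$ also bounds $\|B_1(P^{\pm 1})\|$. Put
\[V_k(z;P):=B(z;P_0)B(qz;P_1)\cdots B(q^{k-1}z;P_{k-1})v.\]
Expanding the product gives one term $v_I$ for each $I\subset\{0,\ldots,k-1\}$, where $I$ is the set of positions at which $B_1$ is chosen. By (1), the term $v_I$ does not depend on $k$, and $v_\emptyset=v$. By (2),
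\[\|v_I\|\leq\|v\|\prod_{j\in I}\big(m^2q^j|z|\big).\]
Hence $V_k$ converges locally uniformly on $\C\times M$ to a holomorphic map $V$, and
\begin{equation}\label{near}
\|V(z;P)-v\|\leq\|v\|\Big(\exp\frac{m^2|z|}{1-q}-1\Big).
\end{equation}
The functional equation follows from $V_{k+1}(z;P)=B(z;P)V_k(qz;P^{-1})$.

Let $z\in L$. By \eqref{near}, there is an integer $k\leq C_1(1+\rho(P))$ such that $\|V(q^kz;P_k)-v\|\leq\|v\|/2$. We have
\[V(z;P)=B(z;P_0)\cdots B(q^{k-1}z;P_{k-1})V(q^kz;P_k).\]
By (3) and the bound on $k$, each of these $k$ matrices is invertible, and both it and its inverse have norm at most $e^{C_2(1+\rho(P))}$. The constants $C_1,C_2$ are independent of $(z,P)\in L\times M$. The required upper and lower bounds for $\|V\|$ follow.
\end{proof}

\end{document}
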